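# Density and Strings of Disorder-Induced Defects in a $d=2$ Elastic Medium at Large Core Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of a $d=2$ elastic medium on a disordered substrate is studied analytically, with any number of defects of core energy $E$ allowed. In the thermodynamic limit the defect density is proved to obey $\ln(1/\rho)=(6\pi E)^{2/3}+O(E^{1/3}\ln E)$, so that it decays as a stretched exponential. The strings joining the defects have mean end-to-end distance $\rho^{-1/2+o(1)}$. The paths along which pairs nucleate have dimension $5/4$. For the net difference between the ground states with and without defects, the string dimension is shown to lie between $10/9$ and $5/4$.

---

Flux lines in a film, charge density waves and crystal surfaces on rough substrates can all be described as elastic media in a periodic random potential. In $d=2$ this description is incomplete, because the disorder itself creates vortices. Middleton [1] computed ground states of a matching model in which each vortex costs a core energy $E$. He found a density $\rho$ that is roughly exponential in $E$, and strings of dimension close to $5/4$ joining the defects. Zeng, Leath and Fisher [2] argued that an optimally placed pair gains an energy of order $(\ln L)^{3/2}$ in a sample of size $L$. This suggests $\ln(1/\rho)\propto E^{2/3}$ instead; related arguments appear in [3,4]. Further simulations gave stretched exponentials with exponent near $0.75$ [5,6], and a simple exponential over part of the range [6]. Rigorous work on the matching model has treated uniqueness and the decay of correlations [7]. I know of no proof of the form of $\rho(E)$ in any of these models.

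In this paper I prove the $2/3$ law, with its exact constant, for the solid-on-solid version of the problem [6,8]. I also determine the size of the strings and bound their length. The ground state at *prescribed* defect positions is described by a uniform spanning tree. The main difficulty is that the true defects are selected by the disorder and are extensive in number. This is overcome by showing that, over a region somewhat smaller than the defect spacing, the true ground state is governed by only a polylogarithmic number of charges.

Each site $v$ of a periodic $L\times L$ square lattice carries an offset $d_v$. The offsets are independent and uniform in $[0,1)$. The height difference across a bond $vv'$ is $d_v-d_{v'}$ plus an arbitrary integer. Two independent uniform twists are added across the seams of the torus. Rotating the bonds turns the height differences into a flow $j$, that is, an antisymmetric function on the directed edges of the dual torus. In units of the stiffness,
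$$H(j)=\tfrac12\|j\|^2+E\,\|\operatorname{div}j\|_1,\qquad j\in a+\{\text{integer flows}\}.\tag{1}$$
The disorder $a$ is uniform on the divergence-free flows modulo the lattice $\Lambda$ of integer divergence-free flows. The integer $\operatorname{div}j(x)$ is the defect charge at $x$. Defects are counted with multiplicity.

Let $j^*$ minimize $H$, and let $j^0$ minimize it subject to $\operatorname{div}j=0$. Identify a simple directed path with its unit flow. Decompose $D=j^*-j^0$ into paths and cycles that follow the direction of $D$, with one path starting at each positive defect and one ending at each negative defect. These paths are the *strings*; no cycles occur, as shown below. Any measurable choice of $j^*$ and of the decomposition is allowed. Put $\rho=L^{-2}\,\mathbb E\|\operatorname{div}j^*\|_1$. Let $r$ and $s$ be the mean end-to-end distance and the mean length of a string, each defined as an expected total divided by the expected number of strings.

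A path $\gamma$ *nucleates a pair* at core energy $E'$ if some $j$ and $j+\gamma$ are both ground states at $E'$, and $j+\gamma$ has two more defects than $j$. Below, $C$ and $c$ are positive absolute constants. I write $A\lesssim A'$ if $A\le A'\exp(CE^{1/3}\ln E)$, and $A\approx A'$ if this holds in both directions.

**Theorem.** *Let $\xi=\exp[\frac12(6\pi E)^{2/3}]$. For $E$ large and $L\ge L_0(E)$:*

*(a) $\rho\approx\xi^{-2}$.*

*(b) $r\approx\xi$.*

*(c) $\xi^{10/9}\lesssim s\lesssim\xi^{5/4}$.*

*(d) Fix a ball of radius $R\in[1,\xi]$. Outside an event of probability $\lesssim(R/\xi)^4$, the following holds for every path that nucleates a pair at a core energy in $[E,2E]$. Each of its subpaths $\sigma$ in the ball has $E^{-C}\le|\sigma|/(\operatorname{diam}\sigma)^{5/4}\le E^C$.*

The proof starts with prescribed charges. Write $\nabla u(x,y)=u(y)-u(x)$, so that $\langle\nabla u,j\rangle=-\langle u,\operatorname{div}j\rangle$. For an integer flow $m$ put $\Delta_j(m)=\frac12\|j+m\|^2-\frac12\|j\|^2$. For a path, this is the sum of the edge costs $\frac12+j(e)$. Call $\chi$ a *potential* for $j$ if $|j+\nabla\chi|\le\frac12$ on every edge. Since $m^2\ge|m|$, a potential gives
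$$\Delta_j(m)\ge\langle\chi,\operatorname{div}m\rangle.\tag{2}$$
Equality holds for a sum of edge-disjoint *tight* paths, meaning paths along which $j+\nabla\chi=-\frac12$. For an integer charge $q$ of sum zero, let $j^q$ minimize $\|j\|$ subject to $\operatorname{div}j=q$. It is almost surely unique. By (2), any allowed flow of divergence $q$ that has a potential equals $j^q$.

Let $G$ be the mean-zero Green function of the torus, and $G_x=G(\cdot-x)$. The standard estimates, which follow from the expansion of the potential kernel [9], are
$$G(0)-G(x)=\frac{\ln|x|}{2\pi}+O(1),\qquad \nabla^lG=-\nabla^l\frac{\ln|x|}{2\pi}+O\big(|x|^{-l-1}+|x|^{2-l}L^{-2}\big)\tag{3}$$
for $l=1,2$ and $|x|\ge2$. The first lemma combines the usual statistical tilt symmetry with a known tiling of the Voronoi cell of $\Lambda$ by spanning trees [10].

**Lemma 1.** *Fix $q$ and a root $z$. Put $\theta=j^q+\nabla Gq$. Let $\phi(x)=\phi^q(x)$ be the least cost of a path from $x$ to $z$ for the edge costs $\frac12+\theta$. The optimal paths form a uniform spanning tree $T$. The flow $\eta=\theta+\nabla\phi$ equals $-\frac12$ on tree edges directed toward $z$. Given $T$, its values on the other edges are independent and uniform in $[-\frac12,\frac12]$.*

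*Proof.* The flow $\theta$ is divergence-free, and $\|j^q\|^2=\|\theta\|^2+\langle q,Gq\rangle$. So $\theta$ is the shortest vector of a uniformly random coset of $\Lambda$. It is therefore uniform in the Voronoi cell, whatever $q$ is. In that cell no cycle has negative cost. Hence $\phi$ is well defined, $|\eta|\le\frac12$, and the optimal paths are tight and almost surely unique.

Conversely, given $T$ and $\eta$ as described, let $\theta$ be the divergence-free part of $\eta$. It has a potential, so it lies in the cell, and $T$ is its tree of optimal paths. The off-tree values of $\eta$ differ by constants from the inner products of $\theta$ with the fundamental cycles of $T$. These cycles are a basis of $\Lambda$. So the affine map from the off-tree values to $\theta$ has the same Jacobian for every $T$. ∎

Thus $\phi^q+Gq$ is a potential for $j^q$. It remains a potential after the tree path from $x$ to $z$ is added, so that
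$$j^{q+1_x-1_z}=j^q+(\text{path of }T\text{ from }x\text{ to }z).\tag{4}$$
Define
$$X(u)=\tfrac12\sum_xu(x)\,(\deg_Tx-\mathbb E\deg_Tx),\qquad Z(u)=\sum_{e\notin T}\eta(e)\nabla u(e).$$
Summing $\eta\nabla u$ over the tree shows that $\langle\eta,\nabla u\rangle$ equals $Z(u)-X(u)-u(z)$ plus the spatial mean of $u$. For $u=G_x-G_y$ this gives
$$\phi(x)-\phi(y)=\langle\eta,\nabla u\rangle=Z(u)-X(u)+O(\ln(2+|x-y|)).\tag{5}$$

Let $n$ be a large integer, to be chosen close to $\ln\xi$, and put $w=\sqrt n\ln n$. Given a base point $z$, set
$$[u]^2=\sum_e\big(1+n^{-1}\ln(2+|e-z|)\big)|\nabla u(e)|^2.$$

**Lemma 2.** *If $|\lambda|\max|\nabla u|\le1$, then $\ln\mathbb Ee^{\lambda X(u)}\le C\lambda^2n[u]^2$.*

*Proof.* Take $\lambda=1$ and root $T$ at $z$. The sum $S=\frac12\sum_{x\ne z}[u(\text{parent of }x)-u(x)]$ differs from $X(u)$ by a constant. Apply the directed matrix-tree theorem and conjugate by $e^{u/2}$. This gives $\mathbb Ee^S=\det(A+V)/\det A$. Here $A$ is the Laplacian matrix with $z$ deleted, and $V(x)=\sum_{y\sim x}(e^{\nabla u(x,y)/2}-1)$. The matrix $A+V$ is congruent to a weighted Laplacian with $z$ deleted, so it is positive definite. Concavity of $\ln\det$ yields $\ln\mathbb Ee^S\le\operatorname{tr}(A^{-1}V)$. The part of this trace linear in $u$ is $\mathbb ES$. The rest is at most $Cn[u]^2$, since $A^{-1}(x,x)=2[G(0)-G(x-z)]$. ∎

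Hoeffding's inequality gives $\ln\mathbb E(e^{\lambda Z(u)}\mid T)\le\lambda^2\|\nabla u\|^2/8$. Since $\max|\nabla u|\le[u]$, the bounds
$$X(u)=O(n[u]),\qquad Z(u)=O(\sqrt n\,\|\nabla u\|)\tag{6}$$
hold simultaneously for any family of $e^{O(n)}$ functions, outside an event of probability $e^{-10n}$.

The constant in (a) requires a sharper estimate. Put $\beta(t)=4\sqrt2\,\pi(t+\sqrt n)^{-1/2}$ and $b=\beta(0)$, so that $b^2n=O(\sqrt n)$. For integers $0\le i\le k\le n$ with $e^k\le L/10$, define the *profiles*
$$f_x^{i,k}(y)=\frac1{2\pi}\int_i^k\beta(t)\,\mathbf 1\{|y-x|\le e^t\}\,dt.$$
Let $\mathbb E_f$ be expectation under the law tilted by $e^{X(f)}$.

**Lemma 3.** *For all $x$ and $y$,*
$$\operatorname{Var}X(f_x^{i,k})=4(k-i)+O(w),\qquad \operatorname{Cov}\big(X(f_x^{0,i}),X(f_y^{i,k})\big)=O(\sqrt n).\tag{7}$$
*If $g$ is a profile and $f$ is a combination of two profiles with coefficients in $[-1,1]$, then*
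$$\mathbb E_fX(g)=\operatorname{Cov}(X(f),X(g))+O(\sqrt n),\qquad \ln\mathbb Ee^{X(f)}=\tfrac12\operatorname{Var}X(f)+O(\sqrt n).\tag{8}$$

*Proof.* Extend each function to edges by averaging over the endpoints. Then $X(f)$ is the centered sum of $f$ over $T$. By the transfer current theorem [11], $T$ is determinantal, and its kernel is the projection $P$ onto gradient flows. The entry $P(e,e')$ is a second difference of $G$. Writing $\delta f=f(e')-f(e)$,
$$\operatorname{Cov}(X(f),X(g))=\tfrac12\sum_{e,e'}P(e,e')^2\,\delta f\,\delta g.$$
Let $g=f_x^{i,k}$. Let $h$ be the distance between the midpoints of $e$ and $e'$. Let $R$ be the smaller of their distances to $x$, or $1$ if that is larger. Then
$$|P(e,e')|\le Ch^{-2},\qquad|\delta g|\le Cb\ln(1+h/R),\qquad\delta g=0\ \text{ if }R>2e^k.\tag{9}$$

In the variance, the pairs with $h>R/4$ contribute $O(b^2/R^2)$ per edge, and $O(b^2n)$ in all. The pairs with $R$ comparable to $e^i$ or $e^k$, where $g$ is not smooth, also contribute $O(b^2n)$. For the other pairs use Taylor's formula and (3). Summed over the four pairs of edge directions, $P^2$ is $(2\pi^2h^4)^{-1}+O(h^{-5}+h^{-2}L^{-2})$. A vertex at radius $R\in(e^i,e^k)$ therefore contributes $|\nabla g|^2(\ln R)/4\pi+O(b^2/R^2)$, where $|\nabla g|=\beta(\ln R)/2\pi R$. The total is
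$$\frac1{8\pi^2}\int_i^k\beta(t)^2\,t\,dt+O(b^2n)=4(k-i)+O(w).$$

For the covariance in (7), apply (9) to $f_x^{0,i}$ and use $|\delta f_y^{i,k}|\le Cb\ln(1+he^{-i})$. Each edge at radius $R\le2e^i$ contributes at most $Cb^2n/(Re^i)$. The sum is $O(b^2n)$.

For (8), regard functions as multiplication operators on edges. Put $Q=1-P$ and $M=e^{-f}Pe^f-P$. By the Cauchy–Binet formula, $\mathbb E\exp\sum_{e\in T}f(e)=\det(Pe^fP)$ on the range of $P$. Differentiating in the direction $g$,
$$\mathbb E_fX(g)=\operatorname{tr}\big[(Pe^fP)^{-1}Pe^fQgP\big]=\operatorname{tr}\big[(1+PMP)^{-1}PMQgP\big].$$
The second form follows by inserting $Pe^{-f}P$ and its inverse. As $P+M$ is idempotent, $PMP=-PM^2P$.

The kernel of $M$ is $P(e,e')(e^{\delta f}-1)$. Since $b$ is small, (9) bounds it by a sum of two kernels $Cbh^{-2}\min\{h/R,(h/R)^{1/4}\}$, one for each center. The Schur test with weight $(1+|e-x|)^{-1}$ gives $\|M\|_{\rm op}\le Cb$. Likewise, the kernel of $M-[P,f]$ is bounded by two kernels $Cb^2h^{-2}\min\{(h/R)^2,(h/R)^{1/4}\}$, supported on $R\le2e^n$. Its Hilbert–Schmidt norm is thus $O(b^2\sqrt n)=O(1)$.

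By (7), $[P,f]$ and $QgP$ have Hilbert–Schmidt norms $O(\sqrt n)$. Hence the trace differs by $O(\sqrt n+b^2n)$ from $\operatorname{tr}(PfQgP)$, which is the covariance. Integrating along $\tau f$, $0\le\tau\le1$, gives the second formula in (8). ∎

The extremes of $\phi$ can now be found. The optimization over scales is that proposed in [2]. It parallels a branching random walk with decreasing variance [12], and the lower bound uses the standard truncated second moment method. Put $\mu=\sqrt2/3\pi$. Let $K$ be a large absolute constant, fixed below. Write $B(z,R)$ for a ball and $\operatorname{osc}$ for maximum minus minimum.

**Lemma 4.** *Let $z$ be the root.*

*(i) If $0\le k\le n$ and $e^k\le L/10$, then*
$$\mathbb P\Big(\operatorname*{osc}_{B(z,Ke^k)}\phi>2\mu n^{3/2}+Cn\ln n\Big)\le e^{-4(n-k)}.$$

*(ii) If $L\ge e^{3n}$, there is a radius $R=e^{n+O(w)}$ such that $\min_{B(z,R)}\phi\le-\mu n^{3/2}+Cn\ln n$ with probability at least $0.9$.*

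*Proof.* Put $c_0=1/\beta(0)$ and $c_i=1/\beta(i)-1/\beta(i-1)>0$. Define
$$F_x=\sum_{i<k}c_if_x^{i,k},\qquad\tilde G_x=G_x-F_x.$$
At radius $e^t$, $0<t<k$, the gradient of $F_x$ is that of $-(2\pi)^{-1}\ln|\cdot-x|$ times $1+O(1/(t+\sqrt n))$. So (3) gives, for $x,y\in B(z,e^{2n})$,
$$[\tilde G_x-\tilde G_y]^2\le C+C\ln(1+|x-y|e^{-k}).\tag{10}$$
Summation by parts gives
$$\sum_{i<k}4(k-i)c_i=\sum_{i<k}\frac4{\beta(i)},\qquad\sum_{i<n}\frac4{\beta(i)}=\mu n^{3/2}+O(n).\tag{11}$$

(i) For each $i<k$ choose an $e^i$-net of the ball with at most $Ce^{2(k-i)}$ points. Let $x_i$ be a net point nearest to $x$. By Lemma 3 and Chernoff's bound,
$$|X(f_{x_i}^{i,k})|\le4(k-i)+t\quad\text{for all }x,i,$$
except with probability $Cne^{Cw-t}$. Take $t=4(n-k)+C'w$ with $C'$ large. Since $1/\beta$ is increasing, (11) bounds $|\sum_ic_iX(f_{x_i}^{i,k})|$ by $\mu n^{3/2}+Cn\ln n$.

Moving the center by at most $e^i$ gives $[f_x^{i,k}-f_{x_i}^{i,k}]\le C\beta(i)$. Also $\sum_ic_i\beta(i)\le C\ln n$. By (6), the same bound, with a larger $C$, then holds for $|X(F_x)|$. Equations (5), (6) and (10) finish (i), since $\|\nabla(G_x-G_y)\|^2\le Cn$.

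(ii) Take $k=n$. Let $A_x$ be the event that $|X(f_x^{i,n})-4(n-i)|\le C_1w$ for all $i<n$. Put $f=f_x^{0,n}$. Integrating the first formula in (8) and using (7), for $|\lambda|\le1$,
$$\ln\mathbb E_f\exp\big\{\lambda[X(f_x^{i,n})-4(n-i)]\big\}\le2\lambda^2n+C|\lambda|w.$$
The choice $\lambda=\pm w/n$ shows that $A_x$ has tilted probability at least $\frac12$ when $C_1$ is large. Removing the tilt gives $\mathbb P(A_x)\ge e^{-2n-Cw}$.

Let $x,y$ lie in a ball of radius $e^n$. Put $i=\lfloor\ln(|x-y|/4)\rfloor$, or $i=0$ if $|x-y|<4$. On $A_x\cap A_y$, the variable $X(f_y^{0,n}+f_x^{0,i})$ is at least $4(n+i)-Cw$. Its variance is at most $4(n+i)+Cw$. This follows from (7), because nonnegative functions with disjoint supports have nonpositive covariance. Thus $\mathbb P(A_x\cap A_y)\le e^{-2n-2i+Cw}$.

There are $O(e^{2i})$ points $y$ for each $x$ and $i$. By the second moment inequality, some $A_x$ occurs in the ball with probability at least $e^{-C_2w}$. By (11), that $x$ has
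$$X(F_x)\ge\mu n^{3/2}-Cn\ln n.\tag{12}$$

Place $\lceil e^{(C_2+1)w}\rceil$ disjoint balls $B(v,3e^n)$ in $B(z,R)$, with $R=e^{n+O(w)}$. Since $F_x\ge0$, the event that (12) holds somewhere in $B(v,e^n)$ is increasing in the edges of $B(v,3e^n)$. The uniform spanning tree is negatively associated [11]. So with probability tending to one, (12) holds for some such $v$ and $x$. Write
$$G_x-G_z=F_x+(\tilde G_x-\tilde G_v)+(\tilde G_v-\tilde G_z)-F_z.$$
The second term contributes $O(n)$ to $X$, by (6) and (10). The third has $[\,\cdot\,]^2\le Cw$, so Lemma 2 with $\lambda=\pm n^{-1/2}$ bounds it by $Cw\sqrt n$ for all $v$ at once, with probability tending to one. Lemma 2 with $\lambda=\pm1/n$ gives $X(F_z)=O(n)$ with probability $0.99$. Now apply (5), (6) and $\phi(z)=0$. ∎

To pass from prescribed charges to selected ones, estimates are needed that hold for many charges at once. Put $N=n^5$ and let $1\le R\le e^n$. Call $B(z,R)$ *tame* if
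$$\operatorname*{osc}_{B(z,KR)}\phi^q\le n^2(1+\|q\|_1)^{1/2}\tag{13}$$
for every root in $B(z,KR)$ and every $q$ supported there with $\|q\|_1\le n^6$.

**Lemma 5.** *A ball is tame except with probability $e^{-cn^2}$. Suppose $B(z,R)$ is tame, $R\le R'\le KR/3$, and $q$ is supported in $B(z,KR)$ with $\|q\|_1\le7N$. Let $\pm m$ be a sum of $N$ paths from $B(z,R')$ to $B(z,3R')\setminus B(z,2R')$. Then, with $p=\operatorname{div}m$,*
$$\Delta_{j^q}(m)\ge\langle Gq,p\rangle+cN^2.\tag{14}$$

*Proof.* Fix $q$, a root and $x,y$, and put $\nu=1+\|q\|_1$. In $u=G_x-G_y$, truncate both Green functions from above at the level $G(0)-(4\pi)^{-1}\ln\nu$. By (3), the resulting function $u'$ satisfies
$$[u']^2\le Cn,\qquad\max|\nabla u'|\le C\nu^{-1/2},\qquad\|\nabla(u-u')\|_1\le C\nu^{1/2}.$$
Since $|\eta|\le\frac12$, the part $u-u'$ contributes $O(\nu^{1/2})$ to (5). For $u'$, use Lemma 2 and Hoeffding's inequality with $\lambda=\pm c\nu^{1/2}$. They give $|\phi^q(x)-\phi^q(y)|\le n^2\nu^{1/2}$, except with probability $2e^{-c'n^2\nu}$. There are at most $e^{Cn\nu}$ choices with this value of $\nu$, which proves the first claim.

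The left side of (14) is at least $\frac12\|j^{q+p}\|^2-\frac12\|j^q\|^2$. Add the $N$ dipoles $p_1,\dots,p_N$ of $p$ one at a time, applying (2) with the potential of Lemma 1 at each step. By (13), the difference is at least
$$\langle Gq,p\rangle+\tfrac12\langle p,Gp\rangle-\tfrac12\sum_l\langle p_l,Gp_l\rangle-Cn^2N^{3/2}.$$
The sum over $l$ is $O(Nn)$. Choose $u$ equal to $1$ on $B(z,R')$ and to $0$ outside $B(z,2R')$, with $\|\nabla u\|\le C$. Then $N^2=\langle p,u\rangle^2\le C\langle p,Gp\rangle$. Both error terms are $o(N^2)$. ∎

The defects of $j^*$ can now be counted. Changing $j^*$ on one edge shows that $|j^*|\le2E+\frac12$, so every vertex carries $O(E)$ defects. Let $m$ be a sum of pieces of distinct members of the decomposition of $D$. Then $\langle D-m,m\rangle\ge0$, and optimality of $j^*$ gives
$$\Delta_{j^0}(m)\le\tfrac12\|j^*\|^2-\tfrac12\|j^*-m\|^2\le E\big(\|\operatorname{div}(j^*-m)\|_1-\|\operatorname{div}j^*\|_1\big).\tag{15}$$
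For a cycle the right side is zero, which contradicts the uniqueness of $j^0$. For a whole string from $x$ to $y$ it is $-2E$, so by (2)
$$\phi^0(y)-\phi^0(x)\ge2E.\tag{16}$$
For a sum of initial segments of strings, or a sum of final segments, it is at most zero. Comparison with (14) at $q=0$ gives the following bound.

> (∗) If $B(z,R)$ is tame and $R\le R'\le KR/3$, fewer than $N$ strings start in $B(z,R')$ and leave $B(z,2R')$. The same holds for strings traced backward from their ends.

Choose $n$ to be the largest integer for which the threshold in Lemma 4(i) is below $2E$. Then $n=\ln\xi+O(w)$ and $w=O(E^{1/3}\ln E)$. Call $B(z,e^k)$ *quiet* if it is tame and $\phi^0$, rooted at $z$, has oscillation below $2E$ on $B(z,Ke^k)$. It fails to be quiet with probability at most $2e^{-4(n-k)}$. If it is quiet, (16) and (∗) show that $B(z,Ke^k/3)$ contains fewer than $2N$ defects. This holds for ground states at every core energy $E'\ge E$.

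For each $k\le n$, cover the vertices and edges by $O(L^2e^{-2k})$ evenly spaced balls of radius $e^k$. Assign to each vertex and each edge one covering ball at every scale. Then one of three cases occurs:

1. Its ball of scale $n$ is quiet.
2. It lies in a quiet ball of some scale $k<n$ that meets a non-quiet ball of scale $k+1$. The expected number of such balls is $O(L^2e^{-2k-4(n-k)})$.
3. Its ball of scale $0$ is not quiet. This has probability $O(e^{-4n})$.

Consequently
$$\rho\le CN\sum_{k\le n}e^{-2k-4(n-k)}+CEe^{-4n}\le CNe^{-2n}.\tag{17}$$
If $L<10e^n$, stop at the largest $k$ with $e^k\le L/10$. For $K\ge100$, a quiet ball at that scale excludes all defects by (16). So (17) holds uniformly in $L$, once $L$ exceeds an absolute constant. This is the upper bound in (a).

The remaining arguments use three known facts about the uniform spanning tree of $\mathbb Z^2$ [13,14].

- The number of steps of the infinite branch from a vertex, up to its exit from a ball of radius $R$ about that vertex, has mean comparable to $R^{5/4}$.
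- This number differs from its mean by a factor greater than $\lambda$ with probability at most $Ce^{-c\sqrt\lambda}$.
- For a large constant $K'$, all tree paths from $B(0,R)$ to $0$ stay in $B(0,K'R)$ with probability at least $0.95$. This combines the two parts of Theorem 1.1 in the first paper of [13].

The tree on the torus converges locally to this tree [11]. So bounds on events in a fixed ball transfer to $L\ge L_0(E)$, which is assumed from now on.

For the lower bound in (a), apply Lemma 4(ii) with $n$ increased by $O(w)$, so that its threshold is below $-E-1$. Its radius satisfies $R\approx\xi$. With probability at least $0.8$, some path in $B(z,K'R)$ ends at $z$ and has $\Delta_{j^0}\le-E-1$. By the symmetry $a\to-a$, the same is true of a path starting at $z$.

With probability at least $0.6$ both paths exist. Join them and erase loops, whose costs are nonnegative. The result is a path in $B(z,K'R)$ whose addition to $j^0$ lowers $H$ by at least $2$. Such gains add over disjoint balls. The minimum of $H$ is concave in $E$, with slope equal to the number of defects. Therefore
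$$\frac c{R^2}\le\frac{\mathbb E[H(j^0)-H(j^*)]}{L^2}=\int_E^\infty\rho(E')\,dE'\le E\rho(E)+\int_{2E}^\infty\rho(E')\,dE'.$$
By (17), the last integral is at most $\xi^{-3}$ for large $E$. This proves (a).

For (b), return to the $n$ of (17). If a string has its ends within distance $e^k$, (16) shows that the scale-$k$ ball of its starting point is not quiet. Summing cases 2 and 3 over the scales below $k$, such strings have density at most $CNe^{-2n-2(n-k)}$. By (a), there is $k_1=n-O(w)$ for which they make up at most a quarter of all strings. Hence $r\gtrsim\xi$.

For $k\ge n$, apply Lemma 5 and (∗) with $k$ in place of $n$. Strings with end-to-end distance above $3e^k$ then have density at most $Ck^5e^{-2k}$. Summing over $k$ gives $r\le3e^n+Cn^5e^{-n}/\rho\lesssim\xi$, which proves (b).

To treat lengths, strengthen the definition of a tame ball. Require, for every root in $B(z,KR)$ and every $q$ supported there with $\|q\|_1\le7N$, that each path $\sigma$ of the corresponding tree inside $B(z,KR)$ obey
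$$n^{-14}\le|\sigma|/(\operatorname{diam}\sigma)^{5/4}\le n^{14}.\tag{18}$$
In $\mathbb Z^2$, a tree path is the union of initial segments of the infinite branches from its two ends. So (18) fails for a given tree with probability at most $e^{Cn-cn^7}$. There are only $e^{O(n^6)}$ trees, so the probability bounds for tame and quiet balls are unchanged.

Let $j$ be a ground state at core energy $E'\in[E,2E]$. For the costs $\frac12+j$, cycles have nonnegative cost and paths cost at least $-2E'$. Let $\chi(x)$ be the least cost of a path starting at $x$, the empty path included. Then $\chi$ is a potential for $j$, with values in $[-2E',0]$.

**Lemma 6.** *If $B(z,R)$ is quiet, there is a charge $q$ supported in $B(z,KR)$, with $\|q\|_1\le7N$, such that $j=j^q$ on $B(z,R)$. Moreover, $j^q$ has a potential equal to $\chi$ on $B(z,R)$.*

*Proof.* Choose $z'$ at distance between $2\kappa R$ and $3\kappa R$ from $z$. By (3), for a large constant $\kappa$, the values of $G_z-G_{z'}$ on $B(z,R)$ exceed those on the boundary of $B(z,\kappa R)$ by at least $1$. Fix this $\kappa$, and take $K=100\kappa$.

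Put $q_0=N(1_z-1_{z'})$. The flow $j^{q_0}$ has the potential $\chi_0=Gq_0+\phi^{q_0}+\text{const}$. Both $E'$ and the oscillation in (13) are $o(N)$. So the constant can be chosen to make $\chi_0>\chi$ on $B(z,R)$ and $\chi_0<\chi$ on the boundary of $B(z,\kappa R)$. Let
$$U=\{x\in B(z,\kappa R):\chi_0(x)>\chi(x)\}.$$
Define $\hat\chi=\chi$ on $U$ and $\hat\chi=\chi_0$ elsewhere. Define $\hat\jmath=j$ on edges within $U$ and $\hat\jmath=j^{q_0}$ on edges within its complement.

On an edge $e$ leaving $U$, one has $\nabla\chi_0<\nabla\hat\chi\le\nabla\chi$. Since $j-j^{q_0}$ is integer valued, this forces $j(e)\le j^{q_0}(e)$. Some allowed value $\hat\jmath(e)$ between these two satisfies $|\hat\jmath+\nabla\hat\chi|\le\frac12$; choose it. Then $\hat\chi$ is a potential for $\hat\jmath$, so $\hat\jmath=j^q$ with $q=\operatorname{div}\hat\jmath$.

The charge created along the boundary of $U$ has total absolute value at most
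$$\sum_{e\text{ leaving }U}(j^{q_0}-j)(e)=\sum_{x\in U}(q_0-\operatorname{div}j)(x)\le3N,$$
because $U$ contains fewer than $2N$ defects of $j$. The charges inherited from $j$ and $q_0$ add at most $4N$. ∎

Part (d) follows. A path that nucleates a pair has cost exactly $-2E'$. Since $\chi$ has oscillation at most $2E'$, the path is tight for $\chi$. By Lemma 6, a subpath $\sigma$ in a quiet ball is also tight for $j^q$. By (2) and (4), $\sigma$ is a path of the tree for $q$ rooted at the end of $\sigma$, and (18) applies. Finally, a ball of radius $R\le e^n$ lies in a concentric quiet ball except with probability $C(R/e^n)^4$. For $e^n<R\le\xi$ the claimed probability bound is trivial.

For the upper bound in (c), apply Lemma 6 to $j^*$. By (4), $D$ agrees on a quiet ball $B(z,R)$ with a sum of at most $4N$ tree paths. Each belongs to a charge $q'$ with $\|q'\|_1\le7N$.

Each such path makes fewer than $N$ crossings from $B(z,R)$ to the outside of $B(z,2R)$. Otherwise, let $m$ be the sum of $N$ crossings. They are tight, so (2) and (13) give
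$$\Delta_{j^{q'}}(m)\le\langle Gq',\operatorname{div}m\rangle+Cn^2N^{3/2},$$
contradicting (14). The part of each path in $B(z,R)$ is thus covered by at most $N$ tree paths in $B(z,2R)$. By (18), the sum of $|D|$ over the ball is at most $n^CR^{5/4}$.

Now use the three cases preceding (17). In case 3, $|D|\le2E+\frac12+|j^0|$. Here $\mathbb Ej^0(e)^2\le\frac12$, by translation invariance and $\|j^0\|\le\|\eta\|$. With the Cauchy–Schwarz inequality for that case,
$$L^{-2}\,\mathbb E\|D\|_1\le n^C\sum_{k\le n}e^{-3k/4-4(n-k)}+CEe^{-2n}\lesssim\xi^{-3/4}.$$
Dividing by $\rho/2$ gives $s\lesssim\xi^{5/4}$.

For the lower bound, consider a string that starts at $x$ and leaves $B(x,e^{k_1})$. Let $\sigma$ be its initial segment up to the exit. Use the tree for $q=0$ rooted at $x$. If the ball is tame, (15) and (13) give
$$\sum_{e\in\sigma}\big(\tfrac12+\eta(e)\big)\le n^2.\tag{19}$$
Call a step a *jump* unless it follows $T$ toward the root. Given $T$, a jump contributes either $1$ or an independent uniform variable in $[0,1]$ to this sum. The expected number of simple paths from $x$ that have $\ell$ steps and $\nu$ jumps and satisfy (19) is at most
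$$\binom\ell\nu4^\nu\frac{n^{2\nu}}{\nu!}\le\Big(\frac{4e^2\ell n^2}{\nu^2}\Big)^\nu.$$
This is at most $e^{-\nu}$ when $\nu\ge10n\sqrt\ell$. So, except with probability $Ce^{-10n}$, all such paths have $\nu<10n\sqrt\ell$.

The jumps cut $\sigma$ into at most $\nu+1$ tree paths. By (18) and Hölder's inequality,
$$e^{k_1}\le\nu+n^C(\nu+1)^{1/5}\ell^{4/5}\le n^{C'}\ell^{9/10}.$$
Strings with an exceptional starting point have density $O(Ee^{-10n})$, which is negligible compared with $\rho$. At least half of all strings therefore have length $\gtrsim\xi^{10/9}$. This completes the proof of the theorem.

In this model, then, the defect density is not asymptotically exponential in the core energy. The law suggested by [2] holds, with $\ln(1/\rho)\sim(6\pi E)^{2/3}$. The twists change the minimum energy by only $O(EL)$, so by concavity in $E$ part (a) also holds without them. In the units of [6], where $E_c=2E$, the result reads $E_c\simeq(0.448\ln\xi)^{3/2}$. The coefficient fitted there for the onset of defects in a finite sample is $0.47\pm0.01$.

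Two questions are left open. The exponent $5/4$ is proved in both directions for nucleating paths, but successive paths can cancel in part. For the net strings measured in [1], only $10/9\le d_f\le5/4$ is established here. Also, the proof relies on Lemma 1, so it does not cover the hexagonal matching model of [1], although that model is expected to have the same large-scale behavior [2,6].

**References**

[1] A. A. Middleton, arXiv:cond-mat/9807374.

[2] C. Zeng, P. L. Leath and D. S. Fisher, Phys. Rev. Lett. **82**, 1935 (1999).

[3] P. Le Doussal and T. Giamarchi, arXiv:cond-mat/9810218.

[4] O. Motrunich, K. Damle and D. A. Huse, arXiv:cond-mat/0107582.

[5] C. Zeng and P. L. Leath, arXiv:cond-mat/9810154.

[6] F. O. Pfeiffer and H. Rieger, arXiv:cond-mat/9912351.

[7] K. Krishnan and G. Ray, arXiv:2406.13089; W.-K. Lam and A. Sen, arXiv:2511.18861.

[8] H. Rieger and U. Blasum, Phys. Rev. B **55**, 7394 (1997).

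[9] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge, 2010).

[10] Y. An, M. Baker, G. Kuperberg and F. Shokrieh, arXiv:1304.4259; R. de Jong and F. Shokrieh, arXiv:1810.02639.

[11] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge, 2016), Chaps. 4 and 10. The transfer current theorem is due to Burton and Pemantle, and negative association to Feder and Mihail.

[12] M. Fang and O. Zeitouni, arXiv:1112.1113.

[13] M. T. Barlow and R. Masson, arXiv:0912.4765; arXiv:0910.5015, Theorems 5.8 and 6.7.

[14] G. F. Lawler, *The probability that planar loop-erased random walk uses a given edge*, Electron. Commun. Probab. **19** (2014).
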